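\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{obs}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{int}

\title[A symmetric polyhedral rule for ballot tableau chains]{A symmetric polyhedral Littlewood--Richardson rule for ballot tableaux of rectangular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

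\begin{document}

\begin{abstract}
In the tableau, hive and Gelfand--Tsetlin models, the commutativity of tensor products of $\gl_n$-modules is realised by piecewise linear bijections such as tableau switching. We show that, for any number of rectangular factors, there is a convex model in which no bijection is needed. The multiplicities count the lattice points in the fibres of one rational polyhedral cone, and permuting the factors leaves each fibre unchanged. The cocharge grading is a linear function on this cone. In particular, the Kostka--Foulkes polynomials enumerate the lattice points of polytopes that vary linearly with the shape and the weight, are invariant under all permutations of the weight, and are nested along the dominance order. The same cone gives monomial bases of all fusion products of Kirillov--Reshetikhin modules in type $A$, as the Chari--Venkatesh polytopes do for $\mathfrak{sl}_2$.
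\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We construct a polyhedral Littlewood--Richardson (LR) rule for products of rectangular Schur functions in which the order of the factors cannot be seen. The main tool is a family of determinants, attached to a product of Grassmannians, whose initial monomials use each coordinate exactly once.

The classical rules count lattice points in polytopes, and each of them hides the symmetry $c^\lambda_{\mu,\nu}=c^\lambda_{\nu,\mu}$. Pak and Vallejo \cite{PV05} showed that the cones of ballot tableaux, of hives and of Berenstein--Zelevinsky triangles are related by linear maps. They also remarked that, already for $\gl_4$, no linear map performs the commutation. One therefore needs an \emph{LR commuter}, such as the switching of Benkart, Sottile and Stroomer \cite{BSS96} or the commuter of Henriques and Kamnitzer \cite{HK06}. Pak and Vallejo \cite{PV10} conjectured that the known commuters coincide, and this was established by Danilov and Koshevoy \cite{DK08} and by Azenhas \cite{Az18}, who expresses switching through the Sagan--Stanley internal insertion. In Speyer's skep model \cite{Sp26} the commuter is shortened to one layer of the octahedron recurrence, but it remains piecewise linear. With more factors the situation is worse. Even for one-row factors, where switchings are the Bender--Knuth involutions, the commuters do not satisfy the braid relations \cite{BK95}.

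There are symmetric rules which are not given by a convex cone. The cartons of Thomas and Yong \cite{TY08} display the $S_3$-symmetry of an LR coefficient. For rectangular factors, the rigged configurations of Kirillov, Schilling and Shimozono \cite{KSS02} do not depend on the order of the factors. We are thus led to ask whether a rule can be symmetric and convex at the same time. We answer this question for any number of rectangular factors.

\subsection{Symmetric polytopes and our results}
Fix $n\ge2$ and a sequence of \emph{heights} $r=(r_1,\dots,r_m)$ in $[n-1]=\{1,\dots,n-1\}$. A vector of \emph{widths} $w\in\NN^m$, where $\NN=\{0,1,2,\dots\}$, defines the rectangles $R_a=(w_a^{r_a})$. Since zero widths are allowed, we may and do assume that every element of $[n-1]$ occurs in $r$. Let $S_r$ be the group of permutations $\sigma$ of $[m]$ with $r_{\sigma(a)}=r_a$ for all $a$. Two vectors of widths define the same multiset of rectangles exactly when they lie in the same $S_r$-orbit.

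Let $c^\lambda(w)$ be the multiplicity of $V_\lambda$ in the $\gl_n$-module
\[
M(w)=V_{R_1}\otimes\cdots\otimes V_{R_m},
\]
and let $c^\lambda(w;q)$ be its refinement by the fusion grading of Feigin and Loktev. This refinement is the generalised Kostka polynomial in its cocharge normalisation (see Section~\ref{sec:fusion}). For $1\le i<j\le n$ put $d_{ij}=\#\{a: i\le r_a<j\}$, and let
\begin{equation}\label{Phi}
\Phi=\{(i,j,s): 1\le i<j\le n,\ 0\le s<d_{ij}\}.
\end{equation}
With $\varepsilon_1,\dots,\varepsilon_n$ the standard basis of $\RR^n$, we define linear functions of $(w,e)\in\RR^m\times\RR^\Phi$ by
\[
\deg e=\sum_{(i,j,s)\in\Phi}s\,e_{ijs},\qquad
\wt(w,e)=\sum_{a=1}^m w_a(\varepsilon_1+\cdots+\varepsilon_{r_a})-\sum_{(i,j,s)\in\Phi}e_{ijs}(\varepsilon_i-\varepsilon_j).
\]

\begin{thm}[Main Theorem]\label{main}
There is a rational polyhedral cone $C\subset\RR_{\ge0}^m\times\RR_{\ge0}^\Phi$ whose fibres $P(w)=\{e:(w,e)\in C\}$ are polytopes with the following properties.
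\begin{enumerate}
\item[(a)] $P(\sigma w)=P(w)$ for all $\sigma\in S_r$.
\item[(b)] For $w\in\NN^m$ and a partition $\lambda$ with at most $n$ parts, the polytope
\[
P(\lambda,w)=\{e\in P(w):\ \wt(w,e)=\lambda,\ \ e_{ij0}=0\text{ for all }i<j\}
\]
satisfies
\[
c^\lambda(w;q)=\sum_{e\in P(\lambda,w)\cap\ZZ^\Phi}q^{\deg e}.
\]
\item[(c)] For $w\in\NN^m$, the monomials $\prod(E_{ji}\otimes z^s)^{e_{ijs}}$ with $e\in P(w)\cap\ZZ^\Phi$, applied to the highest weight vector, form a basis of the fusion product of $V_{R_1},\dots,V_{R_m}$ at generic parameters. The order of the factors in these monomials does not depend on $w$.
\item[(d)] The cone $C$ is defined by finitely many inequalities
\[
\sum_{\beta\in\Phi}\psi_\beta\, e_\beta\le\sum_{a\in J}w_a,\qquad\text{where } J\subseteq[m],\quad \psi\in\ZZ^\Phi,\quad \sum_{\beta\in\Phi}\psi_\beta=n|J|-1 .
\]
\end{enumerate}
\end{thm}

By (a) we have $P(\lambda,\sigma w)=P(\lambda,w)$. So in this model the identity map serves as every commuter, and it preserves the grading. Example~\ref{ex:sl2} compares a small case with the Gelfand--Tsetlin polytope.

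The closest earlier results are the following. For $n=2$, Chari and Venkatesh \cite{CV15} gave monomial bases of fusion products indexed by explicit polytopes. For widths equal to $1$ and any $n$, monomial bases were given by Chari and Loktev \cite{CL06}. When the widths are listed in increasing order, Naoi \cite{Na12} identifies the fusion product with a generalised Demazure module. Fujita \cite{Fu18} attaches a string polytope to such a module, using a word which here depends on the order of the widths. What is new in Theorem~\ref{main} is a single convex cone over all widths, on which the whole group $S_r$ acts through the widths alone.

The proof uses several known ideas. The lattice points are the essential monomials of Vinberg and of Feigin, Fourier and Littelmann \cite{FFL17}. The passage from a squarefree initial monomial to the trace of Frobenius, and the computation in Lemma~\ref{lem:minors}, follow Knutson \cite{Kn09}. Determinants vanishing to high order along a diagonal were used for a related purpose by Lauritzen and Thomsen \cite{LT11}.

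The theorem has limits. It permutes only rectangular factors, and we do not obtain an $S_3$-symmetric cone for three arbitrary partitions. The inequalities in (d) can be computed (Remark~\ref{obs:effective}), but we have no closed list of them. Nor do we give a bijection between the lattice points and ballot tableaux.

\subsection{Kostka--Foulkes polynomials, monotonicity and skew shapes}
For a composition $\alpha$ with decreasing rearrangement $\alpha^+$, let $\widetilde K_{\lambda\alpha}(q)$ be the cocharge Kostka--Foulkes polynomial of shape $\lambda$ and weight $\alpha^+$.

\begin{cor}\label{cor:kostka}
Fix $n$ and $k$. There is a rational polyhedral cone whose fibres $Q(\lambda,\alpha)$ over $(\lambda,\alpha)\in\RR^n\times\RR^k$ are unchanged by all permutations of $\alpha$, and such that
\[
\widetilde K_{\lambda\alpha}(q)=\sum_{e\in Q(\lambda,\alpha),\ e\text{ integral}}q^{\deg e}
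\]
for all partitions $\lambda$ with at most $n$ parts and all $\alpha\in\NN^k$.
\end{cor}

The polynomials $c^\lambda(w;q)$ are known to increase coefficientwise as the widths become more even. This is proved by cocharge preserving embeddings of tableaux in \cite{LS81,SW99,Sh01}. Symmetry and convexity together replace these embeddings by inclusions.

\begin{cor}\label{cor:nested}
If $w'$ lies in the convex hull of $S_rw$, then $P(w)\subseteq P(w')$ and $P(\lambda,w)\subseteq P(\lambda,w')$. In particular $Q(\lambda,\alpha)\subseteq Q(\lambda,\gamma)$ whenever $\alpha^+$ dominates $\gamma^+$.
\end{cor}

An arbitrary inner shape may be added. Let $Y_\mu$ denote the Yamanouchi tableau of shape $\mu$.

\begin{cor}\label{cor:skew}
There is a rational polyhedral cone whose fibre over $(\lambda,\mu,w)$ is unchanged by the action of $S_r$ on $w$, and has as many lattice points as there are ballot tableau chains $Y_\mu\cup T_1\cup\dots\cup T_m$ of shape $\lambda$ with $T_a$ of weight $R_a$.
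\end{cor}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls ballot tableau chains and the fusion grading, and fixes an order on $\Phi$. Section~\ref{sec:semigroup} defines a semigroup of exponents which is symmetric and counts the multiplicities. It remains to show that this semigroup is the set of lattice points of a polyhedral cone. Section~\ref{sec:dets} uses determinants to find a distinguished point in the interior of its cone, and Section~\ref{sec:sat} deduces saturation and polyhedrality. The Main Theorem and its corollaries are proved in Section~\ref{sec:proof}.

\section{Preliminary definitions}\label{sec:prelim}

\subsection{Ballot tableau chains}
A semistandard skew tableau is \emph{ballot} if every suffix of its row reading word has partition content. A \emph{ballot tableau chain} $Y_\mu\cup T_1\cup\dots\cup T_m$ of shape $\lambda$ consists of ballot tableaux $T_a$ of shapes $\lambda^{(a)}/\lambda^{(a-1)}$, where $\mu=\lambda^{(0)}\subseteq\dots\subseteq\lambda^{(m)}=\lambda$. By the LR rule, the number of chains with $T_a$ of weight $R_a$ is the multiplicity of $V_\lambda$ in $V_\mu\otimes M(w)$, that is,
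\begin{equation}\label{chains}
\sum_\nu c^\lambda_{\mu,\nu}\,c^\nu(w).
\end{equation}

\subsection{The fusion grading}\label{sec:fusion}
We work over the field $K=\QQ(z_1,\dots,z_m)$, where $z_1,\dots,z_m$ are algebraically independent complex numbers. The current algebra $\gl_n[z]$ acts on $M(w)$, with $x\otimes z^s$ acting on the $a$th factor as $z_a^s x$. Let $v\in M(w)$ be the product of the highest weight vectors. It generates $M(w)$. Put
\[
M_{\le d}=U(\gl_n[z])_{\le d}\,v,\qquad \gr_dM(w)=M_{\le d}/M_{\le d-1},
\]
where the subscript refers to the total degree in $z$. The sum of the $\gl_n$-modules $\gr_dM(w)$ is the \emph{fusion product} of Feigin and Loktev \cite{FL99}. We define
\[
c^\lambda(w;q)=\sum_{d\ge0}[\gr_dM(w):V_\lambda]\,q^d,\qquad\text{so that } c^\lambda(w;1)=c^\lambda(w).
\]
Ardonne, Kedem and Stone \cite{AKS06} (see also \cite{AK07}) proved that this polynomial is the same for all distinct $z_1,\dots,z_m$, and that it is the generalised Kostka polynomial of \cite{SW99,KSS02} in the cocharge normalisation. If all nonempty rectangles are single rows, of lengths $\alpha_1,\dots,\alpha_k$, it is $\widetilde K_{\lambda\alpha}(q)$. We use this identification only in Corollary~\ref{cor:kostka}.

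\subsection{Periodic matrices and sorting orders}\label{sec:sorting}
Let $b_{un-j}$, for $u\in\ZZ$ and $j\in[n]$, be the row vector with $z^u$ in position $j$ and zeros elsewhere. The vectors $b_t$, $t\in\ZZ$, form a basis of $K[z,z^{-1}]^n$. We identify an $n\times n$ matrix $g$ over $K[z]$ with the $\ZZ\times\ZZ$ matrix defined by $b_t\,g=\sum_{t'}g_{t,t'}b_{t'}$. This respects products, and $g_{t+n,t'+n}=g_{t,t'}$.

An \emph{affine permutation} is a bijection $\pi:\ZZ\to\ZZ$ with $\pi(t+n)=\pi(t)+n$. An \emph{inversion} of $\pi$ is a pair $\beta=(t,t')$ with $t<t'$ and $\pi(t)>\pi(t')$, taken up to a simultaneous shift by multiples of $n$. Let $x_\beta(c)$ be the upper unitriangular $\ZZ\times\ZZ$ matrix whose only off-diagonal entries are $c$ in the positions $(t+un,t'+un)$, $u\in\ZZ$.

If $\pi$ has an inversion, then it has one of the form $(t,t+1)$. Let $\varsigma$ be the affine permutation exchanging $t+un$ and $t+1+un$ for every $u$. Then $\varsigma$ maps the other inversions of $\pi$ bijectively to the inversions of $\pi\varsigma$.

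\begin{defi}
A list $\beta_1,\dots,\beta_D$ of the inversions of $\pi$ is a \emph{sorting order} if $D=0$, or if $\beta_1=(t,t+1)$ and $\varsigma\beta_2,\dots,\varsigma\beta_D$ is a sorting order for $\pi\varsigma$.
\end{defi}

Put $\Lambda_j=\#\{a:r_a\ge j\}$, so that $\Lambda_1>\dots>\Lambda_n=0$ and $d_{ij}=\Lambda_i-\Lambda_j$. We use the affine permutation
\begin{equation}\label{pi}
\pi(un-j)=(u-\Lambda_j)n-j .
\end{equation}
For $i,j\in[n]$, the pair $(-j,\,sn-i)$ is an inversion when $sn>i-j$ and $(\Lambda_i-\Lambda_j-s)n>j-i$. These conditions say that $i<j$ and $0\le s<d_{ij}$. So we identify the inversions of \eqref{pi} with the elements $\beta=(i,j,s)$ of $\Phi$, and then
\[
x_\beta(c)=1+c\,z^sE_{ji}.
\]
The map $\pi$ is decreasing on $\{-n,\dots,-1\}$. By sorting this interval first, we obtain a sorting order $\beta_1,\dots,\beta_D$ of $\Phi$ whose first $N=\binom n2$ terms are the triples $(i,j,0)$. We fix this order from now on, and we number the coordinates of $\RR^\Phi=\RR^D$ accordingly. Note that $D=\sum_a r_a(n-r_a)$.

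\section{A symmetric semigroup of exponents}\label{sec:semigroup}

\subsection{Coordinates on a product of Grassmannians}
Let $c=(c_1,\dots,c_D)$ be indeterminates, and put
\[
g(z)=x_{\beta_1}(c_1)\,x_{\beta_2}(c_2)\cdots x_{\beta_D}(c_D).
\]
As an $n\times n$ matrix it is lower unitriangular. An \emph{$a$-minor} is an $r_a\times r_a$ minor of $g(z_a)$ in the first $r_a$ columns. The constant $1$ is an $a$-minor.

\begin{defi}
For $w\in\NN^m$, let $A(w)\subset K[c]$ be the $K$-span of all products consisting of $w_a$ many $a$-minors for each $a\in[m]$. We put $A(w)=0$ if $w\in\ZZ^m$ has a negative entry.
\end{defi}

Let $X=\prod_a\Gr(r_a,n)$, and let $X^\circ\subset X$ be the open set on which the first Pl\"ucker coordinate of each factor is nonzero. It is an affine space. Its coordinates $y^{(a)}_{ji}$, $i\le r_a<j$, are the entries of the reduced column echelon forms.

\begin{lem}\label{lem:chart}
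The map which sends $c$ to the spans of the first $r_a$ columns of $g(z_a)$, $a\in[m]$, is an isomorphism $\mathbb A^D\to X^\circ$. The same holds over any field in which $z_1,\dots,z_m$ are given distinct values.
\end{lem}

\begin{proof}
Give the variable attached to $(i,j,s)$ the weight $j-i>0$. Then $y^{(a)}_{ji}$ is a homogeneous polynomial in $c$ of weight $j-i$, with linear part $\sum_{s<d_{ij}}z_a^s\,c_{(i,j,s)}$. Its other terms involve only variables of smaller weight. For fixed $i<j$ the linear parts form a $d_{ij}\times d_{ij}$ Vandermonde system. So $c$ can be solved for as a polynomial in $y$, by induction on the weight.
\end{proof}

Over any field, the sections of the line bundle $\mathcal O(w)=\mathcal O(w_1)\boxtimes\dots\boxtimes\mathcal O(w_m)$ are spanned by monomials in the Pl\"ucker coordinates. We trivialise $\mathcal O(w)$ on $X^\circ$ by the first Pl\"ucker coordinates. Lemma~\ref{lem:chart} then gives
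\begin{equation}\label{H0}
A(w)=H^0(X,\mathcal O(w))\qquad(w\in\ZZ^m).
\end{equation}
Each $y^{(a)}_{ji}$ is an $a$-minor up to sign, so every polynomial in $c$ belongs to some $A(w)$.

\subsection{Initial exponents}
Write $e\prec e'$ if $\deg e<\deg e'$, or if $\deg e=\deg e'$ and the first nonzero coordinate of $e-e'$ is positive. This is a total order on $\QQ^D$ which is compatible with addition. For $0\neq f\in K[c]$, let $\init f$ be the smallest exponent occurring in $f$. In other words, we take the \emph{lowest component} of $f$ with respect to $\deg$, and then its lexicographically largest monomial. We have $\init(ff')=\init f+\init f'$.

\begin{defi}
Put $\Gamma(w)=\{\init f:0\ne f\in A(w)\}$ and
\[
\Gamma=\{(w,e): w\in\NN^m,\ e\in\Gamma(w)\}.
\]
Let $C\subset\RR^m\times\RR^D$ be the closed convex cone generated by $\Gamma$.
\end{defi}

Since $A(w)A(w')\subseteq A(w+w')$, the set $\Gamma$ is a semigroup. Let $\one_S\in\NN^m$ be the indicator vector of $S\subseteq[m]$, and write $\one_a=\one_{\{a\}}$. The remarks above show that
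\begin{equation}\label{gens}
(\one_a,0)\in\Gamma\ \text{ for all }a,\qquad\text{and every } e\in\NN^D\text{ lies in some }\Gamma(w).
\end{equation}
In particular, $\Gamma$ generates the group $\ZZ^m\times\ZZ^D$.

\begin{prop}\label{prop:sym}
We have $\Gamma(\sigma w)=\Gamma(w)$ for all $\sigma\in S_r$.
\end{prop}

\begin{proof}
Let $\sigma$ act on $K[c]$ by $z_a\mapsto z_{\sigma(a)}$, fixing each $c_l$. It sends $g(z_a)$ to $g(z_{\sigma(a)})$. Since $r_{\sigma(a)}=r_a$, it sends the $a$-minors to the $\sigma(a)$-minors. So it maps $A(w)$ bijectively to $A(\sigma w)$. It does not change the set of exponents occurring in a polynomial.
\end{proof}

For $\beta=(i,j,s)$ put $F_\beta=E_{ji}\otimes z^s$, and for $e\in\NN^D$ put $F^e=F_{\beta_1}^{e_1}\cdots F_{\beta_D}^{e_D}$. The vector $F^ev$ has weight $\wt(w,e)$.

\begin{prop}\label{prop:count}
Let $w\in\NN^m$ and $d\ge0$.
\begin{enumerate}
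\item[(a)] The classes of the vectors $F^ev$, with $e\in\Gamma(w)$ and $\deg e=d$, form a basis of $\gr_dM(w)$.
\item[(b)] The multiplicity of $V_\lambda$ in $\gr_dM(w)$ is the number of $e\in\Gamma(w)$ with $\deg e=d$, $\wt(w,e)=\lambda$ and $e_1=\dots=e_N=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Complete $F_{\beta_1},\dots,F_{\beta_D}$ to an ordered basis of $\gl_n[z]$ by appending the elements
\[
E_{ji}\otimes z^u\!\!\prod_{a:\,i\le r_a<j}\!\!(z-z_a)\quad(i<j),\qquad E_{ij}\otimes z^u\quad(i\le j),
\]
where $u\ge0$. This basis is adapted to the filtration by degree, and each appended element multiplies $v$ by a scalar. By the Poincar\'e--Birkhoff--Witt theorem, $M_{\le d}$ is spanned by the vectors $F^ev$ with $\deg e\le d$.

Let $g(z)$ act on the $a$th factor of $M(w)$ as $g(z_a)$. The dual of $V_{R_a}$ is the degree $w_a$ part of the Pl\"ucker ring. So $A(w)$ consists of the polynomials
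\[
\langle\varphi,\,g(z)v\rangle=\sum_{e\in\NN^D}\frac{c^e}{e_1!\cdots e_D!}\,\langle\varphi,F^ev\rangle,\qquad\varphi\in M(w)^*.
\]
Hence $e\in\Gamma(w)$ if and only if $F^ev$ is not in the span of the vectors $F^{e'}v$ with $e'\prec e$. Only finitely many of these vectors are nonzero. So $\Gamma(w)$ indexes the basis selected greedily in the order $\prec$. Since $\prec$ refines $\deg$, this proves (a).

(b) The elements $F_{\beta_1},\dots,F_{\beta_N}$ form a basis of the Lie algebra $\mathfrak n^-$ of strictly lower triangular matrices. So $\mathfrak n^-\gr_dM(w)$ is spanned by the classes of the $F^ev$ with $\deg e=d$ and $(e_1,\dots,e_N)\ne0$. These exponents precede all other exponents of degree $d$. Therefore the selected vectors with $e_1=\dots=e_N=0$ give a basis of $\gr_dM(w)/\mathfrak n^-\gr_dM(w)$. The weight space $\lambda$ of this quotient has dimension $[\gr_dM(w):V_\lambda]$.
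\end{proof}

\begin{ex}\label{ex:sl2}
Let $n=2$ and $m=3$. We number the variables by $s=0,1,2$. Then $A(w)$ consists of the polynomials of degree at most $w_a$ in $y_a=c_0+c_1z_a+c_2z_a^2$, for $a=1,2,3$. The forms of degree $d$ in $A(w)$ which do not involve $c_0$ are the binary forms in $c_1,c_2$ divisible by
\[
(y_2-y_3)^{(d-w_1)_+}(y_1-y_3)^{(d-w_2)_+}(y_1-y_2)^{(d-w_3)_+},
\]
where $x_+=\max(x,0)$. Each difference $y_a-y_b$ has initial monomial $c_1$. So the initial exponents are the $(0,d-e_2,e_2)$ with $0\le e_2\le d-\sum_a(d-w_a)_+$. For $|\lambda|=w_1+w_2+w_3$, the polytope $P(\lambda,w)$ is therefore given by $e_1,e_2\ge0$, $e_1+e_2=\lambda_2$ and
\[
e_2\le w_a,\qquad e_1+2e_2\le w_a+w_b\ \ (a\ne b),\qquad 2e_1+3e_2\le w_1+w_2+w_3 .
\]
For $\lambda=(4,2)$ and $w=(2,2,2)$ the lattice points $(e_1,e_2)$ are $(2,0),(1,1),(0,2)$, giving $\widetilde K_{\lambda w}(q)=q^2+q^3+q^4$. In comparison, the Gelfand--Tsetlin polytope is the interval
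\[
\max(w_1,\,w_2,\,\lambda_2,\,\lambda_1-w_3)\le x\le\min(\lambda_1,\,w_1+w_2),
\]
which in general moves when $w_2$ and $w_3$ are exchanged.
\end{ex}

\section{Determinants and an interior point of the cone}\label{sec:dets}

A semigroup of initial exponents need not be finitely generated or saturated. We shall deduce both properties from the position of the point
\[
\kappa=(n\one_{[m]},\one)\in\ZZ^m\times\ZZ^D,\qquad \one=(1,\dots,1).
\]
Its first component is the anticanonical class of $X$.

\subsection{Minors along a sorting order}
Let $\pi$ be any affine permutation. For $h\in\ZZ$ put $J_h=\{t:\pi(t)<h\}$. There is a unique integer $k(h)$ such that, for all large $T$, the sets
\[
\{t:-T\le t<k(h)\}\qquad\text{and}\qquad\{t\in J_h: t\ge-T\}
\]
have the same size, and we have $k(h+1)=k(h)+1$. For an upper unitriangular $\ZZ\times\ZZ$ matrix $g$, let $\tau^\pi_h(g)$ be the minor with rows in the first set and columns in the second. It does not depend on $T$, as long as $J_h$ contains all integers below $-T$.

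\begin{lem}\label{lem:minors}
Let $\beta_1,\dots,\beta_D$ be a sorting order for $\pi$, and let $g=x_{\beta_1}(c_1)\cdots x_{\beta_D}(c_D)$. The product of $\tau^\pi_h(g)$ over $n$ consecutive values of $h$ has lexicographically largest term $\pm c_1c_2\cdots c_D$.
\end{lem}

\begin{proof}
We use induction on $D$. If $D=0$ then $\pi$ is increasing and all the minors equal $1$. Otherwise let $\beta_1=(t,t+1)$, let $\varsigma$ be as in Section~\ref{sec:sorting}, and regard $\varsigma$ also as a permutation matrix. Put $g'=x_{\varsigma\beta_2}(c_2)\cdots x_{\varsigma\beta_D}(c_D)$. Then
\[
g\varsigma=x_{\beta_1}(c_1)\,\varsigma\,g'.
\]
Choose $T$ large and such that $\varsigma$ preserves the set of integers $\ge -T$. The permutation $\pi\varsigma$ has the sets $\varsigma J_h$ in place of $J_h$, and the same integers $k(h)$. The columns $J_h$ of $g$ are the columns $\varsigma J_h$ of $g\varsigma$.

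Write $g'_l$ for row $l$ of $g'$. For $l\equiv t\pmod n$, the rows $l$ and $l+1$ of $g\varsigma$ are
\[
c_1g'_l+g'_{l+1}\qquad\text{and}\qquad g'_l .
\]
Its other rows are those of $g'$. If $k(h)\not\equiv t+1\pmod n$, the row set of the minor contains each such pair of rows entirely or not at all. Hence $\tau_h^\pi(g)=\pm\tau_h^{\pi\varsigma}(g')$. If $k(h)\equiv t+1\pmod n$, the row set splits exactly one pair, of which it contains the first row. Hence
\[
\tau_h^\pi(g)=\pm c_1\tau_h^{\pi\varsigma}(g')+(\text{a polynomial in }c_2,\dots,c_D).
\]
The second case occurs for exactly one of $n$ consecutive values of $h$. The lemma follows from the inductive hypothesis for $g'$.
\end{proof}

We return to the permutation \eqref{pi} and the matrix $g=g(z)$. Let $B_\ell\subset K[z]^n$ be the span of the $\ell$ vectors $b_{-n},b_{-n+1},\dots,b_{-n+\ell-1}$. For $\delta\in\NN^n$, let $\tau_\delta\in\ZZ[c]$ be the determinant of the map
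\[
B_{|\delta|}\longrightarrow\bigoplus_{j=1}^nK[z]/(z^{\delta_j}),\qquad f\longmapsto f\,g(z),
\]
in the bases formed by the $b_t$ in increasing order. Because the $\ZZ\times\ZZ$ matrix $g$ is unitriangular and periodic,
\begin{equation}\label{shift}
\tau_{\delta+(1,\dots,1)}=\tau_\delta .
\end{equation}
For $\rho\in[n]$, let $\chi^\rho=(0,\dots,0,1,\dots,1)\in\NN^n$ have $\rho$ zeros. By \eqref{pi}, the set $J_{-\rho}$ consists of the integers $un-j$ with $u<\Lambda_j+\chi^\rho_j$. Taking $T=n$, we get
\begin{equation}\label{tau}
\tau^\pi_{-\rho}(g)=\tau_{\Lambda+\chi^\rho}\qquad(\rho\in[n]).
\end{equation}

\subsection{Lifting the minors to sections}

\begin{lem}\label{lem:lift}
Let $S\subseteq[m]$ and $\rho\in[n]$, and put $\delta_j=\#\{a\in S:r_a\ge j\}+\chi^\rho_j$. If $\tau_\delta\ne0$, then $\tau_\delta$ is the lowest component of an element $\theta_{S,\rho}\in A(\one_S)$.
\end{lem}

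\begin{proof}
Consider the monic polynomials
\[
\Delta_j(z)=z^{\chi^\rho_j}\prod_{a\in S,\ r_a\ge j}(z-z_a),\qquad\deg\Delta_j=\delta_j .
\]
Let $\theta_{S,\rho}\in\ZZ[z_1,\dots,z_m][c]$ be the determinant of the map
\[
B_{|\delta|}\longrightarrow\bigoplus_{j=1}^nK[z]/(\Delta_j),\qquad f\longmapsto f\,g(z),
\]
in the same bases as before. Setting $z_1=\dots=z_m=0$ turns it into $\tau_\delta$.

Give $z$ and each $z_a$ the weight $1$, and give $c_{(i,j,s)}$ the weight $-s$. The entries of $g(z)$ are homogeneous of weight $0$, and each $\Delta_j$ is homogeneous. So the matrix entry indexed by $b_{un-i}$ and $b_{u'n-j}$ is homogeneous of weight $u-u'$, and $\theta_{S,\rho}$ is homogeneous. Thus $\deg e$ minus the degree in $z_1,\dots,z_m$ is the same for all of its terms. Since $\tau_\delta\ne0$, the lowest component of $\theta_{S,\rho}$ is $\tau_\delta$.

It remains to show that $\theta_{S,\rho}\in A(\one_S)$. The roots of $\Delta_j$ are distinct, so we may use evaluation at these roots as coordinates on $K[z]/(\Delta_j)$. This multiplies the determinant by a nonzero element of $K$. The image of $f$ then has the following coordinates:
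\begin{itemize}
\item for each $a\in S$, the first $r_a$ entries of $f(z_a)g(z_a)$;
\item the last $n-\rho$ entries of $f(0)g(0)$.
\end{itemize}
Since $g(0)$ is lower unitriangular, we may replace the last group by the last $n-\rho$ entries of $f(0)$ without changing the determinant. These entries do not depend on $c$. Now apply the Laplace expansion along the groups of coordinates. By the Cauchy--Binet formula, every maximal minor in the group indexed by $a$ is a $K$-linear combination of $a$-minors. Hence $\theta_{S,\rho}\in A(\one_S)$.
\end{proof}

\begin{prop}\label{prop:kappa}
We have $\kappa-(\one_a,0)\in\Gamma$ for every $a\in[m]$, and $\kappa$ lies in the interior of $C$.
\end{prop}

\begin{proof}
By \eqref{tau} and Lemma~\ref{lem:minors}, the polynomials $\tau_{\Lambda+\chi^\rho}$, $\rho\in[n]$, are nonzero, and their product has lexicographically largest monomial $c_1\cdots c_D$. By Lemma~\ref{lem:lift}, this product is the lowest component of $\prod_{\rho=1}^n\theta_{[m],\rho}$.

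Fix $a$, and put $\Lambda'_j=\#\{b\ne a:r_b\ge j\}$. Then $\Lambda+\chi^{r_a}=\Lambda'+(1,\dots,1)$, so $\tau_{\Lambda+\chi^{r_a}}=\tau_{\Lambda'}$ by \eqref{shift}. Hence $\theta_{[m],r_a}$ has the same lowest component as $\theta_{[m]\setminus\{a\},\,n}$, which does not involve the $a$th factor. The polynomial
\[
\theta_{[m]\setminus\{a\},\,n}\prod_{\rho\ne r_a}\theta_{[m],\rho}\ \in\ A(n\one_{[m]}-\one_a)
\]
therefore has initial exponent $\one$. This is the first claim, and it gives $\kappa\in\Gamma$ by \eqref{gens}.

Let $\ell$ be a linear function which is nonnegative on $C$ and vanishes at $\kappa$. Both $(\one_a,0)$ and $\kappa-(\one_a,0)$ lie in $C$, so $\ell(\one_a,0)=0$ for all $a$. Thus $\ell(w,e)$ depends only on $e$. By \eqref{gens} it is nonnegative on $\NN^D$, and it vanishes at $\one$. So $\ell=0$, and $\kappa$ is an interior point.
\end{proof}

\section{Saturation and polyhedrality}\label{sec:sat}

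We write $L=\ZZ^m\times\ZZ^D$.

\subsection{The trace of Frobenius}
We need two standard facts.

First, let $\Gamma_0\subset L$ be a finitely generated semigroup which generates the group $L$, and let $C_0$ be its cone. Then $\gamma_0+(C_0\cap L)\subseteq\Gamma_0$ for some $\gamma_0\in\Gamma_0$ \cite[Theorem 1.4]{KK12}.

Second, let $Y$ be a smooth variety over an algebraically closed field of characteristic $p$, and let $\mathcal L$ be a line bundle on $Y$. The trace of Frobenius is a $p^{-1}$-linear map
\[
\Tr:H^0(Y,\mathcal L^{p}\otimes\omega_Y^{1-p})\longrightarrow H^0(Y,\mathcal L),
\]
see \cite[Section 1.3]{BK05}. On an open set $\mathbb A^D\subseteq Y$ with coordinates $c$, trivialise $\mathcal L$, and trivialise $\omega_Y$ by $dc_1\wedge\dots\wedge dc_D$. Then
\begin{equation}\label{trace}
\Tr(c^{u})=\begin{cases}c^{e}&\text{if } u=pe+(p-1)\one\text{ with }e\in\NN^D,\\ 0&\text{otherwise.}\end{cases}
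\end{equation}

\begin{prop}\label{prop:frob}
If $\eta\in L$ and $\eta+\kappa\in\Int C$, then $\eta\in\Gamma$.
\end{prop}

\begin{proof}
Write $\eta=(w,e)$. Choose finitely many nonzero $f_l\in A(w^{(l)})$ such that the points $(w^{(l)},\init f_l)$ generate the group $L$ and span a cone with $\eta+\kappa$ in its interior. By the first fact, for every large prime $p$ the point
\[
p(\eta+\kappa)-\kappa=\bigl(pw+(p-1)n\one_{[m]},\ pe+(p-1)\one\bigr)
\]
is a sum of these points. So some product $f$ of the $f_l$ satisfies
\begin{equation}\label{fp}
f\in A\bigl(pw+(p-1)n\one_{[m]}\bigr),\qquad\init f=pe+(p-1)\one .
\end{equation}

Choose also a basis of $A(w)$ whose elements have distinct initial exponents. These exponents form the set $\Gamma(w)$. There is a nonzero $Z\in\ZZ[z_1,\dots,z_m]$, independent of $p$, such that the ring $\mathcal R=\ZZ[z_1,\dots,z_m][1/Z]$ has the following properties:
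\begin{itemize}
\item the differences $z_a-z_b$, $a\ne b$, are units;
\item each $f_l$ is an $\mathcal R$-linear combination of the products of minors spanning $A(w^{(l)})$;
\item the basis elements lie in $\mathcal R[c]$, and the products of minors spanning $A(w)$ are $\mathcal R$-linear combinations of them;
\item the initial coefficients of the $f_l$ and of the basis elements are units.
\end{itemize}
For $p$ large there is a ring homomorphism $\mathcal R\to\overline{\mathbb F}_p$. We denote reduction by a bar, and let $\bar X$ be the product of Grassmannians over $\overline{\mathbb F}_p$. Lemma~\ref{lem:chart} and the description \eqref{H0} of sections by products of minors hold for $\bar X$. So every nonzero element of $H^0(\bar X,\mathcal O(w))$ is a combination of the reduced basis elements, and its initial exponent lies in $\Gamma(w)$. Moreover $\init\bar f=\init f$.

We have $\omega_{\bar X}^{-1}\cong\mathcal O(n\one_{[m]})$, and two trivialisations of a line bundle on $\mathbb A^D$ differ by a constant. So, by \eqref{fp}, the polynomial $\bar f$ represents a section of $\mathcal O(w)^p\otimes\omega_{\bar X}^{1-p}$. Hence $\Tr\bar f\in H^0(\bar X,\mathcal O(w))$. The map $e'\mapsto pe'+(p-1)\one$ preserves the order $\prec$. By \eqref{trace} and \eqref{fp}, the polynomial $\Tr\bar f$ is nonzero and has initial exponent $e$. It follows that $w\in\NN^m$ and $e\in\Gamma(w)$.
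\end{proof}

\subsection{Finiteness of the facets}

\begin{lem}\label{lem:convex}
Let $C$ be a closed convex cone in $L\otimes\RR$, and let $\kappa\in L\cap\Int C$. Suppose that $L\cap\Int C\subseteq\kappa+C$. Then $C$ is defined by finitely many inequalities $\ell\ge0$, where each $\ell$ is linear, takes integer values on $L$, and satisfies $\ell(\kappa)=1$.
\end{lem}

\begin{proof}
A closed convex set with nonempty interior is the intersection of its supporting half-spaces at those boundary points where the supporting hyperplane is unique \cite[Theorem 18.8]{Ro70}. Let $x$ be such a point of $C$. Let $\ell\ge0$ be the corresponding inequality, normalised by $\ell(\kappa)=1$. We claim that $\ell(L)\subseteq\ZZ$.

Otherwise, after subtracting an integer multiple of $\kappa$, we find $u\in L$ with $0<\ell(u)<1$. The ray $x+\RR_{>0}u$ meets $\Int C$. Indeed, if it did not, a hyperplane separating it from $\Int C$ would be a second supporting hyperplane at $x$. So $u+t_0x\in\Int C$ for some $t_0>0$. Choose $\epsilon>0$ such that the ball of radius $\epsilon$ about $u+t_0x$ lies in $\Int C$, and $\ell<1$ on this ball. Since $x\in C$ and $\ell(x)=0$, the same holds for the ball of radius $\epsilon$ about $u+tx$ whenever $t\ge t_0$.

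By Dirichlet's approximation theorem, there are $t\ge t_0$ and $y\in L$ with $|y-tx|<\epsilon$. Then $u+y\in L\cap\Int C$ and $\ell(u+y-\kappa)<0$. This contradicts the hypothesis and proves the claim.

Since $\kappa$ is an interior point, the linear functions which are nonnegative on $C$ and equal to $1$ at $\kappa$ form a bounded set. Only finitely many of them are integral.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma$ and $C$ be as in Section~\ref{sec:semigroup}.

\smallskip
\textbf{Step 1.} \emph{We have $\Gamma=C\cap L$.} Let $\eta\in C\cap L$. By Proposition~\ref{prop:kappa} we have $\eta+\kappa\in\Int C$, so $\eta\in\Gamma$ by Proposition~\ref{prop:frob}.

\smallskip
\textbf{Step 2.} \emph{The cone $C$ is rational polyhedral and satisfies} (d). Proposition~\ref{prop:frob} says that $L\cap\Int C\subseteq\kappa+\Gamma$. By Lemma~\ref{lem:convex}, the cone $C$ is defined by finitely many integral inequalities $\ell\ge0$ with $\ell(\kappa)=1$. By \eqref{gens} and Proposition~\ref{prop:kappa}, both $(\one_a,0)$ and $\kappa-(\one_a,0)$ lie in $C$. So $\ell(\one_a,0)\in\{0,1\}$, and
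\[
\ell(w,e)=\sum_{a\in J}w_a-\sum_{\beta\in\Phi}\psi_\beta e_\beta
\]
for some $J\subseteq[m]$ and $\psi\in\ZZ^\Phi$. The equation $\ell(\kappa)=1$ reads $\sum_\beta\psi_\beta=n|J|-1$.

The fibre $P(0)$ is a rational cone. By Step 1 its only lattice point is $0$, because $A(0)=K$. So $P(0)=\{0\}$, and all fibres are bounded.

\smallskip
\textbf{Step 3.} \emph{Symmetry and enumeration.} By Proposition~\ref{prop:sym}, the linear map $(w,e)\mapsto(\sigma w,e)$ preserves $\Gamma$ for each $\sigma\in S_r$. It therefore preserves $C$, which is (a). By Step 1 we have $P(w)\cap\ZZ^\Phi=\Gamma(w)$ for $w\in\NN^m$. The first $N$ coordinates of $e$ are the $e_{ij0}$. So (b) and (c) follow from Proposition~\ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kostka}]
Take the heights $(1,\dots,1,2,3,\dots,n-1)$, with $k$ ones, and put $Q(\lambda,\alpha)=P(\lambda,(\alpha,0,\dots,0))$. Apply Theorem~\ref{main} (a) and (b), and the identification recalled in Section~\ref{sec:fusion}.
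\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nested}]
If $e\in P(w)$, then $(\sigma w,e)\in C$ for all $\sigma\in S_r$. By convexity $(w',e)\in C$, and clearly $\wt(w',e)=\wt(w,e)$. For the last statement, recall that $\alpha^+$ dominates $\gamma^+$ exactly when $\gamma$ is a convex combination of permutations of $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skew}]
Hives form a rational polyhedral cone, and $c^\lambda_{\mu,\nu}$ is the number of integral hives with boundary $(\lambda,\mu,\nu)$ \cite{KT99,PV05}. Consider the cone of triples $(w,e,H)$ such that $(w,e)\in C$, all $e_{ij0}$ vanish, and $H$ is a hive with boundary $(\lambda,\mu,\wt(w,e))$ for some $\lambda$ and $\mu$. By Theorem~\ref{main} (b), the number of lattice points in its fibre over $(\lambda,\mu,w)$ is \eqref{chains}. This fibre is unchanged by $S_r$, by Theorem~\ref{main} (a) and the identity $\wt(\sigma w,e)=\wt(w,e)$.
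\end{proof}

\begin{obs}\label{obs:effective}
The cone $C$ can be computed from $n$ and $r$. Each set $\Gamma(w)$ is found by Gaussian elimination in $A(w)$. Let $C_d$ be the cone generated by the points of $\Gamma$ with $|w|\le d$. By Theorem~\ref{main}, we have $C_d=C$ for large $d$. This equality holds exactly when the two cones have the same volume in the region $|w|\le1$. For $C$ that volume is the limit of $t^{-m-D}\sum_{|w|\le t}\dim M(w)$ as $t\to\infty$, which is given by the Weyl dimension formula.
\end{obs}

\end{document}
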